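\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tO}{\tilde{O}}

\title{The Price of Deletions in Data Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded deletion models lie between insertion-only and turnstile streams, and so far they have been studied one problem at a time. We ask whether \emph{every} insertion-only algorithm using $S$ bits can be made to handle limited deletions in comparable space.

If the memory of the algorithm does not depend on the order of the stream, we show that it can, exactly and deterministically. Any $K$ deletions can be handled in $\tO(KS)$ bits, which is optimal up to logarithmic factors. Moreover, $\tO(KS+S^4)$ bits suffice for any number of deletions, provided that at most $K$ updated items end with frequency zero. In particular, every such sketch can be computed in $\tO(S^4)$ bits on the strong $\alpha$-property streams of Jayaram and Woodruff, for every $\alpha$.

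For arbitrary randomized algorithms, we show that $K$ random deletions can be handled in $\tO(K^2S^2)$ bits. Worst-case deletions also have polynomial cost if the summary may be built offline. In a stream, however, one worst-case deletion can have exponential cost. We give a promise problem that is solved deterministically in $O(\log^2 m)$ bits on insertion-only streams of length $m$, but requires $\Omega(m^{1/4})$ bits if the last update is a deletion.
\end{abstract}

\section{Introduction}

A data stream describes a frequency vector $f\in\Z^n$ by at most $m$ updates, each of which inserts or deletes one copy of an item $i\in[n]$. Let $I_i$ and $D_i$ count the insertions and deletions of $i$, so that $f=I-D$. We assume that $f\ge 0$ at the time of the query. The \emph{insertion-only} model requires $D=0$, while the \emph{turnstile} model does not limit $D$. The two can be very far apart. The smallest item present can be found with $O(\log n)$ bits in the first model, and needs $\Omega(n)$ bits in the second.

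Jayaram and Woodruff \cite{JW} observed that hard turnstile instances tend to erase almost everything they insert, and began a systematic study of streams that do not. A stream has their \emph{$L_p$ $\alpha$-property} if $\|I+D\|_p\le\alpha\|f\|_p$, and their \emph{strong $\alpha$-property} if $I_i+D_i\le\alpha|f_i|$ for all $i$. For six basic problems, they showed that small $\alpha$ brings the space close to the insertion-only bound. Later work treated $L_2$ problems \cite{BGW}, adversarial robustness \cite{BJWY}, and deterministic frequency estimation \cite{ZAAM}. A parallel line of work, going back to \cite{CJMM}, bounds the number of deletions in a graph stream. It has produced tight bounds for maximal matching \cite{KKD} and spanning forests \cite{CHHLT,CCMW}.

All of these results rely on the structure of the problem at hand. The question behind them is a general one: \emph{does a small insertion-only algorithm, by itself, imply a small algorithm for streams with limited deletions?} We answer this question, using the following two notions.

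\begin{definition}
The \emph{deficit} of a stream is $\|I+D\|_0-\|f\|_0$, the number of items that are updated but end with frequency zero.
\end{definition}

This parameter was recently studied for spanning forests in \cite{CCMW}. A stream with $K$ deletions has deficit at most $K$, and a stream with the strong $\alpha$-property has deficit $0$ for every $\alpha$. The $L_1$ $\alpha$-property cannot support a general theorem, since padding with a dummy item gives any stream this property with $\alpha=2$.

\begin{definition}
Let $\X=\{x\in\Z_{\ge0}^n:\|x\|_1\le m\}$. An $S$-bit \emph{order-invariant sketch} is a map $\sigma:\X\to\{0,1\}^S$ such that $\sigma(x+e_i)$ is determined by $\sigma(x)$ and $i$.
\end{definition}

A randomized sketch is order-invariant if this holds for each value of its seed. Examples include linear sketches, HyperLogLog, bottom-$k$ samples, and the partition of a graph into components. The Misra--Gries summary and greedy matching are not order-invariant.

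\subsection{Our Contributions}

Our results are listed in Figure \ref{fig:results}. To our knowledge, they are the first space-bounded reductions from bounded deletion streams to insertion-only streams that assume nothing about the problem being solved.

\begin{figure}[h]
\centering\small
\begin{tabular}{|l|l|c|c|l|}
\hline
Given $S$-bit algorithm & Deletions & Space & Theorem & Notes\\ \hline
Order-invariant & $K$, worst case & $\tO(KS)$ & \ref{thm:K} & exact, deterministic\\
Order-invariant & any number, deficit $K$ & $\tO(KS+S^4)$ & \ref{thm:deficit} & exact, deterministic\\
Arbitrary & $K$, random & $\tO(K^2S^2)$ & \ref{thm:random} & \\
Arbitrary & $K$, worst case & $\tO(K^2S^4)$ & \ref{thm:offline} & summary built offline\\ \hline
Order-invariant & $K$, worst case & $\tilde\Omega(KS)$ & \ref{thm:tight} & lower bound\\
Arbitrary, $S=O(\log^2m)$ & one, worst case & $\Omega(m^{1/4})$ & \ref{thm:sep} & lower bound\\ \hline
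\end{tabular}
\caption{The space needed to add deletions to an insertion-only algorithm. Tildes hide factors polylogarithmic in $nm$. All rows but the fourth concern one-pass streaming.}\label{fig:results}
\end{figure}

One would like a reduction that (i) applies to every algorithm, (ii) tolerates worst-case deletions, and (iii) works in one pass. We show that any two of these can be had with polynomial overhead, and that all three together can force exponential overhead.

Theorems \ref{thm:K} and \ref{thm:deficit} return the very memory state that the sketch would have had if the deleted copies had never arrived. They also apply to every deterministic algorithm that computes a total function exactly (Corollary \ref{cor:total}). Theorems \ref{thm:random} and \ref{thm:offline} apply to randomized algorithms for approximation, search, and promise problems.

The closest results in spirit convert turnstile algorithms into linear sketches \cite{Gan,LNW,KP}, but they start from an algorithm that already handles deletions. As in those works, our bounds concern space, and we make no claim about running time. In machine unlearning, Ghazi et al.\ \cite{GKKMSZ} support deletions for mergeable classes by leaving a ticket with every data point, and Cherapanamjeri et al.\ \cite{CGRSS} bound the memory needed for realizability testing. We keep no per-item storage. Peng and Rubinstein \cite{PR} add deletions to incremental algorithms when the order of deletions is known, with update time as the main resource.

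\subsection{Our Techniques}

An order-invariant sketch can add but cannot subtract. Say that an item $i$ \emph{divides} a part of the stream if that part has the same sketch as some multiset containing $i$. If the real copy of $i$ lies elsewhere, then we can delete it by removing $i$ from this imaginary multiset. In Section \ref{sec:cover} we build disjoint groups of items online, so that all but a few items divide half of the groups. The few exceptions are stored. Since $K$ deletions damage only $K$ groups, this gives Theorem \ref{thm:K}.

With many deletions, we know $f$ only modulo a lattice generated by short collisions of the sketch. Two vectors that agree modulo this lattice need not have the same sketch, because the path between them may leave the nonnegative orthant. In Section \ref{sec:invariant} we reorder the path using the Steinitz lemma, and show that the undamaged groups give enough slack to keep it nonnegative.

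An arbitrary algorithm has no such algebra. In Section \ref{sec:general} we delay a random sample to the end of the stream, and then forget a few of the sampled items. The final state says little about which items filled the forgotten slots, so we may pretend that the deleted items did. We then swap them for spare items in a way that leaves the state unchanged.

Finally, the separation in Section \ref{sec:lb} uses a sequence of short tests that agree on all legitimate items. A temporary item may be counted by one test and ignored by another. When it is deleted, a small algorithm cannot tell which of the two happened.

\subsection{Preliminaries}

Space is the number of bits kept between updates. Computation is unrestricted, and randomized algorithms have free access to a finite random seed $r$. These conventions apply to the given algorithm, to our algorithms, and to our lower bounds. The parameters $n,m,K$ are known in advance. Logarithms are base $2$, and $\one_J$ is the indicator vector of $J$. The \emph{distance} between random variables is the total variation distance between their laws.

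\begin{fact}\label{fact:info}
Let $X_1,\dots,X_k,Z,M$ be discrete random variables, where $M$ takes at most $2^a$ values, and let $j\in[k]$ be uniform and independent of them. Let $X_j^*$ be a fresh sample from the law of $X_j$ given $(Z,X_{<j})$. Then $(j,Z,X_{<j},M,X_j)$ and $(j,Z,X_{<j},M,X^*_j)$ have distance at most $\sqrt{a/(2k)}$.

If the $X_i$ are uniform bits, independent of each other and of $Z$, then conditioning on either value of $X_j$ moves $(j,Z,M)$ by distance at most $\sqrt{a/(2k)}$.
\end{fact}
\begin{proof}
The KL divergence between the two laws is $\frac1k\sum_j\mathbf{I}(X_j;M\mid Z,X_{<j})\le a/k$, so the first claim is Pinsker's inequality. For bits, the two conditional laws are equally far from their average, and this distance equals the distance between $(j,Z,M,X_j)$ and $(j,Z,M,X_j^*)$.
\end{proof}

\begin{fact}[Steinitz lemma \cite{GS}]\label{fact:steinitz}
A finite family of vectors in $[-1,1]^d$ with sum zero can be ordered so that every partial sum lies in $[-d,d]^d$.
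\end{fact}

\section{Covering a Stream by Groups}\label{sec:cover}

In this section we develop \texttt{Cover}, the data structure behind Theorems \ref{thm:K} and \ref{thm:deficit}. Fix an $S$-bit order-invariant sketch $\sigma$, with its seed fixed if it has one. Set
\[ s=S+\lceil\log(m+1)\rceil+1. \]
We may assume $m\ge s$, since otherwise we can afford to store the stream.

For $x,y\in\X$, write $x\equiv y$ if $\|x\|_1=\|y\|_1$ and $\sigma(x)=\sigma(y)$. There are fewer than $2^s$ classes. By the definition of $\sigma$, if $x\equiv y$ and $z\ge0$, then $x+z\equiv y+z$ whenever these vectors lie in $\X$.

Say that $x$ \emph{divides} $y$, written $x\mid y$, if $x+w\equiv y$ for some $w\in\X$. This relation depends only on the classes of $x$ and $y$, is transitive, and holds whenever $x\le y$. It is also additive: if $x\mid y$, $x'\mid y'$ and $y+y'\in\X$, then $x+x'\mid y+y'$.

A \emph{short relation} on $F\subseteq[n]$ is a vector $\one_J-\one_{J'}$, where $J,J'\subseteq F$, $|J|\le s$ and $\one_J\equiv\one_{J'}$. Let $\Lambda(F)$ be the set of all sums of short relations on $F$. It is closed under negation, and is therefore a lattice.

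\begin{fact}\label{fact:pigeon}
Any set of $s$ items has subsets $J,J'$ with $\one_J\equiv\one_{J'}$ and $J\setminus J'\ne\emptyset$.
\end{fact}
\begin{proof}
Two of the $2^s$ subsets are equivalent. They have the same size, so neither contains the other.
\end{proof}

\subsection{Accumulators}

We first store a multiset by a sparse representative, using the support reduction argument of Eisenbrand and Shmonin \cite{ESh}.

\begin{lemma}\label{lem:acc}
There is an $O(s\log(nm))$-bit data structure, called an \emph{accumulator}, with the following guarantee. After at most $2m$ insertions with frequency vector $x$, it holds a vector $v\ge0$ such that $x-v\in\Lambda(\operatorname{supp}x)$. If $x\in\X$, then also $v\equiv x$.
\end{lemma}
\begin{proof}
On an insertion of $i$, add $e_i$ to $v$. If $v$ now has $s$ nonzero entries, apply Fact \ref{fact:pigeon} to its support. Replace $v$ by $v-\one_J+\one_{J'}$, and repeat as long as $v\ge\one_J$. This stops when a coordinate in $J\setminus J'$ reaches zero, so the support again has size less than $s$. Each step subtracts a short relation, preserves $\|v\|_1$, and preserves the class of $v$ if $v\in\X$.
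\end{proof}

\subsection{The Cover Data Structure}

The data structure has an even parameter $G$, and assigns some of the items to groups $1,\dots,G$. Let $z_g$ be the indicator vector of the items assigned to group $g$ so far. An item $i\in[n]$ is \emph{covered} if $e_i\mid z_g$ for at least $G/2$ groups $g$. Items that have been updated but are not covered wait in a table $U$.

Groups are chosen by a potential function in the style of Erd\H{o}s and Selfridge \cite{ESe}. For a class $c$, let $\mu(c)=|\{i\in U: e_i\nmid c\}|$, and let the \emph{weight} of $c$ be $(1+1/G)^{\mu(c)}$. Let $W_g(i)$ be the total weight of the classes $c$ with $z_g\mid c$ and $e_i\nmid c$. The full procedure is given in Figure \ref{fig:cover}.

\begin{figure}[h]
\fbox{\parbox{0.97\textwidth}{
\texttt{Cover}$(G)$

\textbf{Memory:} accumulators $v_1,\dots,v_G,v^+,v^-$, and a table $U$ of items, each with a counter and a group. All are initially empty.

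\textbf{On update $(i,\Delta)$, where $\Delta=\pm1$:}
\begin{enumerate}
\item If $i$ is covered, insert $i$ into $v^+$ or $v^-$ according to the sign of $\Delta$.
\item Otherwise, if $i\in U$, add $\Delta$ to its counter.
\item Otherwise:
\begin{enumerate}
\item Choose $g$ maximizing $W_g(i)$. Add $i$ to $U$ with counter $\Delta$ and group $g$.
\item Remove from $U$ every item $j$ that is now covered. If $j$ has counter $a$ and group $g'$, insert it once into $v_{g'}$. Also insert it $|a-1|$ times, into $v^+$ if $a\ge1$ and into $v^-$ otherwise.
\end{enumerate}
\end{enumerate}}}
\caption{The data structure for order-invariant sketches.}\label{fig:cover}
\end{figure}

Let $x_g,x^+,x^-$ be the vectors received by the accumulators. Each $x_g$ lies in $\X$, and $\|x^\pm\|_1\le 2m$. Let $u$ be the vector of counters, and let $U_g$ be the set of items of $U$ in group $g$. By construction,
\begin{equation}\label{eq:inv}
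f=u+\sum_g x_g+x^+-x^-,\qquad z_g=\one_{U_g}+x_g\equiv\one_{U_g}+v_g.
\end{equation}
Thus the memory determines the class of each $z_g$, which is all that the procedure needs to know about $z_g$. We may assume $G\le m$, since otherwise the whole stream fits in the space claimed below.

\begin{lemma}\label{lem:cover}
After every update, each item updated so far is either covered or in $U$, but not both. The groups are disjoint, the counters in $U$ are exact frequencies, and the accumulators have received only covered items. Moreover $|U|\le4sG$, so \texttt{Cover} uses $O(Gs\log(nm))$ bits.
\end{lemma}
\begin{proof}
The vectors $z_g$ only grow, so a covered item stays covered. An item leaves $U$ exactly when it becomes covered. Hence Step 3 is reached only at the first update to an item. This gives all claims but the bound on $|U|$, for which we define
\[ \Phi=\sum_{g=1}^G\ \sum_{c:\ z_g\mid c}(1+1/G)^{\mu(c)}. \]
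Initially $\Phi\le G2^s\le2^{2s}$. Only Step 3 changes $\Phi$, and Step 3(b) cannot increase it.

Suppose Step 3(a) assigns $i$ to $g$. A class divisible by $z_g+e_i$ is divisible by both $z_g$ and $e_i$. So the sum for group $g$ gains no terms and loses all terms with $e_i\nmid c$, while its remaining terms keep their weights. It therefore drops by at least $W_g(i)$. The sum for any other group $g'$ grows by $W_{g'}(i)/G\le W_g(i)/G$. Thus $\Phi$ never increases.

The class of $z_g$ always appears in the sum for $g$. Since $(1+1/G)^G\ge2$, it follows that $\mu(z_g)\le2sG$. Each item of $U$ fails to divide more than $G/2$ of the $z_g$. Hence $|U|\cdot G/2\le\sum_g\mu(z_g)\le2sG^2$.
\end{proof}

\section{Order-Invariant Sketches}\label{sec:invariant}

Both algorithms of this section answer a query in the same way. They search for a stream that satisfies the promise and produces the current memory, and return $\sigma$ of its frequency vector. Decoding through a consistent stream also appears in Feldman et al.\ \cite{FMSSS}. For correctness, it suffices to show that two streams that satisfy the promise and give the same memory have $f\equiv\tilde f$. We mark all quantities of the second stream with a tilde. By \eqref{eq:inv} we have $z_g\equiv\tilde z_g$ for all $g$, so both streams have the same set $F$ of covered items.

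\subsection{Streams with $K$ Deletions}

Keeping enough disjoint certificates that one escapes all deletions is a familiar idea, used for instance in \cite{KKD}. Here the groups play the role of the certificates.

\begin{theorem}\label{thm:K}
For every $S$-bit order-invariant sketch $\sigma$ and every $K\ge1$, there is a deterministic one-pass algorithm that outputs $\sigma(f)$ on every stream with at most $K$ deletions, using $O(K(S+\log m)\log(nm))$ bits.
\end{theorem}
\begin{proof}
Store $D$ explicitly, and run \texttt{Cover}$(6K)$ on the insertions alone. Then $x^-=0$, and \eqref{eq:inv} holds with $I$ in place of $f$. Consider two streams with the same memory, and hence the same $D$. Write $D=D_U+D_F$, where the two parts are supported on $U$ and on $F$.

Call a group \emph{damaged} if it contains a deleted item in either stream. At most $2K$ groups are damaged, and every covered item divides at least $3K$ groups. So we can assign each of the at most $K$ copies in $D_F$ to its own undamaged group that it divides. Let $\Gamma$ be the set of groups used, and let $y=\sum_{g\in\Gamma}z_g$. By additivity, $\tilde y\equiv y\equiv D_F+w$ for some $w\in\X$.

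Both $y$ and $D$ are at most $I$, and their supports are disjoint, so $I-D-y\ge0$. Therefore
\begin{align*}
f=(I-D-y)+y&\equiv(I-D-y)+D_F+w\\
&=\Big(u-D_U-\sum_{g\in\Gamma}\one_{U_g}\Big)+\sum_{g\notin\Gamma}x_g+x^++w.
\end{align*}
The vector in parentheses is nonnegative, because it is the restriction of $I-D-y$ to $U$. It is also the same for both streams. By Lemma \ref{lem:acc}, $x_g\equiv\tilde x_g$ and $x^+\equiv\tilde x^+$. The same computation for the second stream now gives $f\equiv\tilde f$.
\end{proof}

\subsection{Streams with Bounded Deficit}

We now allow any number of deletions. The memory of \texttt{Cover} determines $f$ modulo $\Lambda(F)$, and we show that this is enough in the presence of a small amount of slack. The first step is to rewrite all of $F$ in terms of a few items. Say that a set $T$ \emph{expresses} an item $i\notin T$ if $\one_J\equiv\one_{J'}$ for some $J,J'$ with $i\in J\subseteq T\cup\{i\}$, $J'\subseteq T$ and $|J|\le s$.

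\begin{lemma}\label{lem:pool}
Every $F\subseteq[n]$ has a subset $\Pi$ of size at most $d=2s(\lceil\log n\rceil+1)$ that expresses every item of $F\setminus\Pi$.
\end{lemma}
\begin{proof}
In any set $T$, fewer than $s$ items $i$ fail to be expressed by $T\setminus\{i\}$. Otherwise, Fact \ref{fact:pigeon} applied to $s$ such items would express one of them.

Start with $F'=F$, and suppose that $|F'|\ge2s$. Take a uniform $2s$-subset $T$ of $F'$ and a uniform $i\in T$. Then $T\setminus\{i\}$ expresses $i$ with probability at least $1/2$. So some $(2s-1)$-subset $T_0$ expresses at least half of $F'\setminus T_0$. Add $T_0$ to $\Pi$, and remove $T_0$ and the items it expresses from $F'$. After at most $\lceil\log n\rceil$ rounds fewer than $2s$ items remain, and we add them to $\Pi$.
\end{proof}

The next lemma uses the Steinitz lemma to keep a long sequence of steps within a small box, as is done in integer programming \cite{EW}.

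\begin{lemma}[Slack Lemma]\label{lem:slack}
Let $F,\Pi,d$ be as in Lemma \ref{lem:pool}. Let $R=2s(d+1)+1$ and $y_0=R\cdot\one_\Pi$. If $a,b\in\Z^n_{\ge0}$ satisfy $b-a\in\Lambda(F)$ and $a+y_0\in\X$, then $a+y_0\equiv b+y_0$.
\end{lemma}
\begin{proof}
The vectors $a$ and $b$ agree outside $F$. Their common part can be added back at the end, so we assume that both are supported on $F$.

Define a linear map $\phi:\Z^F\to\Z^\Pi$ as follows. For $i\in\Pi$ let $\phi(e_i)=e_i$. Otherwise let $\phi(e_i)=\one_{J'}-\one_{J\setminus\{i\}}$, where $J,J'$ witness that $\Pi$ expresses $i$. Each $\phi(e_i)$ has entries in $\{-1,0,1\}$ that sum to $1$. Moreover,
\begin{equation}\label{eq:move}
x+e_i\equiv x+\phi(e_i)\qquad\text{whenever }x\ge\one_\Pi\text{ and }x+e_i\in\X.
\end{equation}
This is trivial for $i\in\Pi$. For other $i$ we have $x+e_i\ge\one_J$, and we replace $\one_J$ by $\one_{J'}$.

Write $b-a=\sum_t(\one_{J'_t}-\one_{J_t})$ as a sum of short relations. We form a list of \emph{steps}, each with a vector in $\Z^\Pi$:
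\begin{itemize}
\item for each copy of an item $i$ in $a$, an \emph{absorb} step with vector $\phi(e_i)$;
\item for each copy of an item $i$ in $b$, an \emph{emit} step with vector $-\phi(e_i)$;
\item for each $t$, a \emph{swap} step with vector $\phi(\one_{J'_t}-\one_{J_t})$.
\end{itemize}
These vectors sum to $\phi(a)-\phi(b)+\phi(b-a)=0$, and each has $L_\infty$ norm at most $2s$. By Fact \ref{fact:steinitz}, we can order the steps so that every partial sum $p$ has $\|p\|_\infty\le2sd$.

To each prefix of this order we associate the vector $a'+b'+(y_0+p)$. Here $a'$ consists of the copies not yet absorbed, and $b'$ of the copies already emitted. This vector is $a+y_0$ at the start and $b+y_0$ at the end. Its $L_1$ norm never changes, and we always have $y_0+p\ge(2s+1)\one_\Pi$.

It remains to check that each step preserves the class. An absorb step is one application of \eqref{eq:move}, and an emit step is one application in reverse. For a swap step, first apply \eqref{eq:move} in reverse to each $i\in J_t$. Then replace $\one_{J_t}$ by $\one_{J'_t}$, and apply \eqref{eq:move} to each $i\in J'_t$. These at most $2s$ applications each lower a coordinate of $y_0+p$ by at most one, so the hypothesis of \eqref{eq:move} holds throughout.
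\end{proof}

\begin{theorem}\label{thm:deficit}
For every $S$-bit order-invariant sketch $\sigma$ and every $K\ge0$, there is a deterministic one-pass algorithm that outputs $\sigma(f)$ on every stream of deficit at most $K$, using
\[ O\big((K+s^3\log^2n)\,s\log(nm)\big)=\tO(KS+S^4) \]
bits. In particular, $\tO(S^4)$ bits suffice on strong $\alpha$-property streams, for every $\alpha$.
\end{theorem}
\begin{proof}
Run \texttt{Cover}$(G)$ on all updates, with $G=2(Rd+2K)=O(K+s^3\log^2n)$. The space bound follows from Lemma \ref{lem:cover}. Consider two streams of deficit at most $K$ with the same memory. Let $\Pi$ and $y_0$ be given by Lemmas \ref{lem:pool} and \ref{lem:slack} for their common set $F$ of covered items.

Call a group \emph{damaged} if, in either stream, it contains an item of final frequency zero. At most $2K$ groups are damaged. So every item of $\Pi\subseteq F$ divides at least $Rd\ge\|y_0\|_1$ undamaged groups. Assign each copy in $y_0$ to its own such group, and let $y$ be the sum of $z_g$ over the groups used. Then $\tilde y\equiv y\equiv y_0+w$ for some $w\in\X$.

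The groups used are disjoint and undamaged, so $a=f-y$ and $b=\tilde f-\tilde y$ are nonnegative. By \eqref{eq:inv} and Lemma \ref{lem:acc}, both $\tilde f-f$ and $\tilde y-y$ lie in $\Lambda(F)$. Hence so does $b-a$, and Lemma \ref{lem:slack} gives
\[ f=a+y\equiv a+y_0+w\equiv b+y_0+w\equiv b+\tilde y=\tilde f.\qedhere \]
\end{proof}

\begin{corollary}\label{cor:total}
Suppose that a function $\psi$, defined on all of $\X$, is computed exactly by a deterministic $S$-bit insertion-only algorithm. Then $\psi(f)$ can be computed deterministically in $\tO(KS)$ bits on streams with $K\ge1$ deletions, and in $\tO(KS+S^4)$ bits on streams of deficit $K$.
\end{corollary}
\begin{proof}
Write $x\sim y$ if $\|x\|_1=\|y\|_1$ and $\psi(x+z)=\psi(y+z)$ for all $z\ge0$ with $x+z\in\X$. If two streams of equal length reach the same state, then their vectors are related by $\sim$. So there are at most $(m+1)2^S$ classes. The class of $x$ is an order-invariant sketch, and it determines $\psi(x)$.
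\end{proof}

\section{Arbitrary Algorithms}\label{sec:general}

We now drop all assumptions on the algorithm. A \emph{problem} specifies which frequency vectors are valid, and which outputs are acceptable for each valid vector. Let $A$ be an insertion-only algorithm that errs with probability at most $\delta$ on every ordering of every valid vector. No output counts as an error on an invalid vector. We include a step counter in the $S$ bits of its state, so that for each seed $r$ it is a finite automaton. Let $q_{\rm init}$ be its initial state, and let $q\cdot W$ be the state reached from $q$ on the sequence $W$.

We can no longer chain equivalences, since having a common acceptable output is not a transitive relation. Instead, we will produce the state of $A$ on a real ordering of the surviving items. This ordering must be nearly independent of $r$, or else the guarantee of $A$ says nothing about it. Couplings of this general kind are used in unlearning for algorithms that are designed to be stable \cite{UMRRA}. Here we use only the bound on memory.

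\subsection{Undoing a Batch}

Fix a constant $\eps\in(0,1)$. Let $b=\lceil S/\eps^2\rceil$, let $L$ be the least positive integer with $S+\log(2L+1)\le\eps^2L$, and let $N=(b+1)L=O(S^2)$. A \emph{batch} is a set of inserted copies, which is fed to $A$ in sorted order of their items. The procedure in Figure \ref{fig:undo} takes a sequence $P$ and $N$ batches $B_{j,l}$. The batches are arranged in \emph{blocks} $j=0,\dots,b$ of $L$ slots each.

\begin{figure}[h]
\fbox{\parbox{0.97\textwidth}{
\texttt{Encode}$(P,(B_{j,l}))$
\begin{enumerate}
\item Set $q_0=q_{\rm init}\cdot P$, and $q_j=q_{j-1}\cdot B_{j,1}\cdots B_{j,L}$ for $j\in[b]$. Block $0$ is not fed.
\item Choose $j\in[b]$ and $l\in[L]$ uniformly, and call the slot $(j,l)$ the \emph{hole}. Let $V$ consist of $j$, $l$, and all batches except $B_{j,l},B_{j+1,l},\dots,B_{b,l}$.
\item Return $M=(V,q_0,q_b)$.
\end{enumerate}
\texttt{Undo}$(M,B)$
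\begin{enumerate}
\item Put $B$ in the hole, and recompute $q_{j-1}$ and $q_j$ from $q_0$.
\item Consider the $2L-1$ slots of blocks $0$ and $j$ other than the hole. Choose uniformly a sequence of $L$ distinct such slots whose batches lead from $q_{j-1}$ to $q_j$. If there is none, output FAIL.
\item Starting from $q_b$, feed the other $L-1$ batches in random order. Return the state.
\end{enumerate}}}
\caption{Removing a batch from the run of an arbitrary algorithm.}\label{fig:undo}
\end{figure}

\begin{lemma}[Undo Lemma]\label{lem:undo}
Suppose that $(P,(B_{j,l}))$ is independent of $r$, and that its law is invariant under permutations of the $N$ batches. Let $B^*$ be a fresh sample from the law of the batch in the hole given $V$. Then $(r,B^*,\mathtt{Undo}(M,B^*))$ is within distance $2\eps$ of a triple $(r,B',q_{\rm init}\cdot W)$ with the following properties. The batch $B'$ is the one in the hole, $W$ is $P$ followed by the other $N-1$ batches in some order, and $(B',W)$ is independent of $r$.
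\end{lemma}
\begin{proof}
We first replace $B^*$ by the true content of the hole. Apply Fact \ref{fact:info} to $B_{1,l},\dots,B_{b,l}$ and the $2S$-bit message $(q_0,q_b)$, where $Z$ consists of $r$, $l$ and all other batches. It shows that $(r,M,B^*)$ and $(r,M,B_{j,l})$ have distance at most $\sqrt{S/b}\le\eps$. So it suffices to analyze $\mathtt{Undo}(M,B_{j,l})$.

By invariance, we may generate blocks $j$ and $0$ from a list $C_1,\dots,C_{2L}$ of batches and an independent uniform permutation $\pi$ of $[2L]$. Block $j$ receives the batches indexed by $\tau_0=(\pi(1),\dots,\pi(L))$, and block $0$ receives the rest. The hole has index $h=\pi(l)$. Condition on $r$, $j$, $P$, the list, and all other blocks. This fixes $q_{j-1}$. The index $h$ is uniform, and given $h$, the sequence $\tau_0$ is uniform among those that contain $h$.

For a sequence $\tau$ of $L$ distinct indices, let $Q(\tau)$ be the state reached from $q_{j-1}$ on the corresponding batches. Let $\tau$ be the sequence chosen by \texttt{Undo}. Since $Q(\tau)=Q(\tau_0)$, replacing block $j$ by $\tau$ changes no later state. So \texttt{Undo} returns exactly $q_{\rm init}\cdot W$, where $W$ consists of $P$, blocks $1,\dots,j-1$, the batches of $\tau$, blocks $j+1,\dots,b$, and the $L-1$ leftover batches.

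In the \emph{ideal} experiment, we form $W$ in the same way from a uniform sequence $\tau$ avoiding $h$. Then $(C_h,W)$ is independent of $r$, as required. It remains to compare the two laws of $\tau$.

For fixed $i\in[2L]$, let $\xi_i$ indicate that $i\in\tau_0$. Let $d_i$ be the distance between the laws of $Q(\tau_0)$ given $\xi_i=1$ and given $\xi_i=0$. Consider the random map that sends a state $q$ to a uniform sequence $\tau$ avoiding $i$ with $Q(\tau)=q$, or to FAIL if there is none. Applied to the first law, it gives the choice of \texttt{Undo} given $h=i$. Applied to the second, it gives the ideal choice. So the two experiments have distance at most the average of the $d_i$.

Each $\xi_i$ is a uniform bit, and the vector $\xi$ has entropy $\log\binom{2L}{L}\ge2L-\log(2L+1)$. Hence
\[ \sum_i\mathbf{I}(\xi_i;Q(\tau_0))\le2L-H(\xi\mid Q(\tau_0))\le S+\log(2L+1)\le\eps^2L. \]
Pinsker's inequality gives $d_i^2\le2\,\mathbf{I}(\xi_i;Q(\tau_0))$. So the average of the $d_i$ is at most $\eps$.
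\end{proof}

\subsection{Random Deletions}

\begin{theorem}\label{thm:random}
Fix $\eps>0$, and suppose that a problem has an $S$-bit insertion-only algorithm with error $\delta$. Consider an arbitrary sequence of insertions, of which a uniformly random $K$-subset is deleted. There is a one-pass algorithm for such streams with error at most $\delta+3\eps$ that uses $O(K^2S^2\log n)$ bits.
\end{theorem}
\begin{proof}
Store the deleted items. Keep a uniform reservoir sample of $H=\lceil NK^2/\eps\rceil$ insertions, using coins independent of $r$. Feed an insertion to $A$ when the reservoir rejects or evicts it. If there are at most $H$ insertions, then we know $f$ and run $A$ on it directly.

Otherwise, at the query, draw $N$ disjoint uniform $K$-subsets of the reservoir as the batches, and feed the rest of the reservoir to $A$. Let $P$ be the whole sequence fed so far, so that the current state is $q_0$. The hypothesis of Lemma \ref{lem:undo} holds. Compute $M$, run \texttt{Undo} on the deleted batch, and return the output of $A$ in the resulting state. These procedures use only the items in the batches, and not their positions in the stream.

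Given $V$, the batch $B^*$ is a uniform $K$-subset of the insertions outside the batches in $V$. The deleted set is independent of $(r,M)$. It avoids those batches with probability at least $1-K\cdot NK/H\ge1-\eps$, and conditioned on this it has the law of $B^*$. So our experiment is within distance $3\eps$ of the ideal experiment of Lemma \ref{lem:undo}. There $W$ is an ordering of the surviving insertions that is independent of $r$, so $A$ errs with probability at most $\delta$.
\end{proof}

\subsection{Offline Summaries}

The same lemma handles worst-case deletions if the encoder sees all of $I$ at once. The result is a fault-tolerant data structure for every problem that has a streaming algorithm.

\begin{theorem}\label{thm:offline}
Fix $\eps>0$, and suppose that a problem has an $S$-bit insertion-only algorithm with error $\delta$. There is a decoder such that every $I\in\X$ has a random summary of $O(K^2S^4\log(nm))$ bits with the following guarantee. For all $0\le D\le I$ with $\|D\|_1\le K$, and all $Y\ge0$ such that $I-D+Y\in\X$ is valid, the decoder solves the problem on $I-D+Y$ with error at most $\delta+3\eps$, given only the summary, $r$, $D$ and $Y$.
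\end{theorem}
\begin{proof}
Number the copies of each item in $I$, and identify $D$ with the set containing the first $D_i$ copies of each item $i$. Suppose first that the query $(D,Y)$ is drawn from a distribution $\nu$ known to the encoder. Call a copy \emph{heavy} if it lies in $D$ with probability at least $\theta=\eps/(KN^2)$, and \emph{light} otherwise. There are at most $K/\theta=O(K^2S^4)$ heavy copies.

The encoder draws $N$ independent queries from $\nu$, and takes the light parts of their deletion sets as the batches. Two given batches intersect with probability at most $\theta K$, so all of them are disjoint except with probability $\eps$. Let $P$ list the light copies that lie in no batch, in sorted order. The summary consists of $M$ and the list of heavy copies.

The decoder runs \texttt{Undo} on the light part of $D$. It then feeds $A$ the heavy copies outside $D$, followed by $Y$. Since the batches are independent, the light part of $D$ is distributed as $B^*$. Apply Lemma \ref{lem:undo}, and in the ideal experiment draw the rest of the query from $\nu$ conditioned on its light part being $B'$. In that experiment the input of $A$ is independent of $r$, and it is an ordering of $I-D+Y$ whenever the batches are disjoint. So the error is at most $\delta+3\eps$.

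The decoder does not depend on $\nu$. For fixed $I$, consider the finite zero-sum game in which one player chooses a map from seeds to summaries of the stated size, the other chooses a query, and the payoff is the error probability. We have bounded the error against every mixed strategy $\nu$. By the minimax theorem, a single distribution over maps achieves this bound for all queries.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We first show that the product $KS$ in Section \ref{sec:invariant} is necessary. In the \textsc{Augmented-Indexing} problem, Alice holds a string of $\ell$ bits, and Bob holds an index together with all bits before it. To give Bob the indexed bit with probability $2/3$, Alice must send $\Omega(\ell)$ bits, even with public coins \cite{MNSW}.

\begin{theorem}\label{thm:tight}
For all $k,K\ge1$, there is an order-invariant sketch with $S=k\lceil\log(2K+1)\rceil$ bits and $n,m=O(kK)$, such that computing it with probability $2/3$ on streams with at most $K$ deletions requires $\Omega(kK)$ bits.
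\end{theorem}
\begin{proof}
The universe is $[k]\times[2K]$, and the sketch records the smallest item present in each of the $k$ rows, if there is one. Given $y\in\{0,1\}^{k\times K}$, Alice inserts the items $(a,2b-y_{a,b})$ for all $a,b$, and sends the memory to Bob. Given the index $(a,b)$, Bob deletes the $b-1$ earlier items of row $a$. The smallest remaining item of that row reveals $y_{a,b}$.
\end{proof}

We now show that one worst-case deletion can be exponentially expensive for general algorithms. By Theorem \ref{thm:offline}, this cannot be proved by a two-party reduction like the one above, in which Alice only inserts. Our argument uses many stages of the stream.

\paragraph{The problem.} Let $T=2^h$, $N=T^3$, $Q=T^6$ and $m=2TN+T+1$. Take a complete binary tree with leaves $1,\dots,T$ from left to right, and give every node a \emph{label} in $[Q]$. For a leaf $t$, let $\mathrm{path}(t)\in[Q]^{h+1}$ list the labels from $t$ up to the root. Let $\mathrm{key}(t)$ list the label of $t$ and the labels of all left siblings of nodes on this path. The subtrees of these at most $h+1$ nodes partition the leaves $1,\dots,t$. This gives two properties:
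\begin{itemize}
\item[(P1)] If $t'\le t$, then $\mathrm{key}(t)$ contains one coordinate of $\mathrm{path}(t')$, at a position determined by $t$ and $t'$.
\item[(P2)] No proper ancestor of leaf $j$ contributes its label to $\mathrm{key}(1),\dots,\mathrm{key}(j)$.
\end{itemize}

There are \emph{key items} $(t,\kappa,a,\beta)$ and \emph{data items} $(t,p,x)$. Here $t\in[T]$, $a,p\in[N]$, $\beta\in\{0,1\}$, $x\in[Q]^{h+1}$, and $\kappa$ is a list of at most $h+1$ labels. Thus $\log n=\Theta(h^2)=\Theta(\log^2m)$. A multiset of at most $m$ items is \emph{valid with answer $b$} if there are labels, pointers $p_t\in[N]$ and bits $\beta_{t,a}$ such that:
\begin{enumerate}
\item Its key items are exactly $(t,\mathrm{key}(t),a,\beta_{t,a})$ for $t\in[T]$ and $a\in[N]$, once each.
\item Every data item $(t,p,x)$ has $p=p_t$, and $x$ agrees with $\mathrm{path}(t)$ in all coordinates or in none. In the first case the item is \emph{marked}.
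\item The number of marked items has parity $b$, and $\beta_{t,p_t}=b$ for all $t$.
\end{enumerate}
The task is to output $b$. The pointers give a second route to the answer when items arrive out of order. This device is adapted from the symmetric index problem of \cite{FMSSS}.

\begin{theorem}\label{thm:sep}
This problem has a deterministic insertion-only algorithm that uses $O(\log n)=O(\log^2m)$ bits. Any randomized one-pass algorithm that solves it with probability $2/3$ on streams whose only deletion is the last update requires $\Omega(m^{1/4})$ bits.
\end{theorem}
\begin{proof}
For the upper bound, keep the key with the largest index $t^*$ seen so far (initially $t^*=0$), and a parity bit. Suppose a data item $(t,p,x)$ arrives. If $t\le t^*$, then by (P1) we can test one coordinate of $x$, decide whether the item is marked, and update the parity. If $t>t^*$, then no key item with index $t$ has arrived yet. In this case we store $(t,p)$, wait for the key item carrying $\beta_{t,p}$, and output that bit. If this case never occurs, we output the parity.

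For the lower bound, consider an algorithm with $\Sigma$ bits of memory. The distance bounds below hold for each fixed seed, and hence also jointly with the seed. In the \emph{base stream}, all labels, pointers and bits are uniform and independent. For $t=1,\dots,T$, \emph{stage} $t$ inserts the $N$ key items with index $t$, followed by $N$ data items $(t,p_t,x)$ with independent uniform vectors $x$. After stage $T$, we choose a uniform subset $B\subseteq[T]$, and insert $(t,p_t,\mathrm{path}(t))$ for each $t\in B$. Let $\pi$ be the parity of $|B|$.

Let $j\in[T]$ be uniform, and let $\mu=(j,p_j,\mathrm{path}(j))$. Obtain $\mu'$ from $\mu$ by replacing the label of the leaf $j$ with a fresh uniform value. We define four experiments, each with a distinguished item:
\begin{itemize}
\item[$E_0$:] the base stream conditioned on $j\in B$, with item $\mu$;
\item[$E_1$:] the base stream, with item $\mu$;
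\item[$E_2$:] the base stream, with item $\mu'$;
\item[$E_3$:] the base stream with a uniformly chosen data item of stage $j$ replaced by $\mu'$, with item $\mu'$.
\end{itemize}
The \emph{view} of an experiment consists of the memory after all insertions, the bit $\pi$, and the distinguished item. Let $\eta=\sqrt{(\Sigma+1)/(2T)}$. We use Fact \ref{fact:info} to show that consecutive views have distance at most $\eta$.

For $E_0$ and $E_1$, let $X_t$ indicate that $t\in B$, let $Z$ consist of all labels and pointers, and let $M$ be the final memory together with $\pi$. The view is a function of $(j,Z,M)$, and $E_0$ conditions on $X_j=1$.

For $E_1$ and $E_2$, let $X_t$ be the label of leaf $t$, let $Z$ consist of the other labels and the pointers, and let $M$ be as before. The view is the same function of $(j,Z,M,X_j)$ in $E_1$ and of $(j,Z,M,X^*_j)$ in $E_2$.

For $E_2$ and $E_3$, fix $j$, and let $X_1,\dots,X_N$ be the data vectors of stage $j$. Let $Z$ consist of all other choices in the base stream, except for the labels of the proper ancestors of $j$. Let $M$ be the memory at the end of stage $j$. By (P2), $M$ is a function of $Z,X_1,\dots,X_N$. The vector $y$ of the item $\mu'$ is uniform, is independent of $Z$, and determines the omitted labels. So the view is a function of $(Z,M,y)$. In $E_2$, the vector $y$ is independent of $(Z,X_1,\dots,X_N)$. In $E_3$, the $X_e$ are still independent and uniform, and $y=X_e$ for a uniform $e\in[N]$. The distance is therefore at most $\sqrt{\Sigma/(2N)}\le\eta$.

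In both $E_0$ and $E_3$ the distinguished item has been inserted, so we may end the stream by deleting it. The remaining random data items disagree with their paths in every coordinate, except with probability at most $TN(h+1)/Q=o(1)$. In that case $|B|-1$ marked items remain in $E_0$, and $|B|$ remain in $E_3$. Set $b=\pi\oplus1$ in $E_0$ and $b=\pi$ in $E_3$. To make the final multisets valid, overwrite $\beta_{t,p_t}$ with $b$ for every $t$. Call the resulting experiments $E_0'$ and $E_3'$.

We overwrite these bits one at a time. For a given $t$, condition on all choices except $p_t$ and $\beta_{t,1},\dots,\beta_{t,N}$. This fixes $b$. Let $M$ be the memory after the key items of stage $t$. The pointer $p_t$ has not appeared by then, so $M$ is a function of the bits $\beta_{t,a}$, and the view is a function of $(p_t,M)$. Overwriting $\beta_{t,p_t}$ is the same as conditioning on its value. By Fact \ref{fact:info}, it moves the view by at most $\sqrt{\Sigma/(2N)}\le\eta/T$. Altogether, the views of $E_0'$ and $E_3'$ have distance at most $5\eta$.

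The output after the deletion is a function of the view and the seed. It equals $\pi$ with probability at least $2/3-o(1)$ in $E_3'$, and at most $1/3+o(1)$ in $E_0'$. Hence $5\eta\ge1/3-o(1)$, which gives $\Sigma=\Omega(T)=\Omega(m^{1/4})$.
\end{proof}

\section{Conclusion}

For order-invariant sketches, the cost of deletions is governed by the number of items that vanish, and not by the number of deletions. For arbitrary algorithms, a bounded number of deletions has polynomial cost if the deletions are random or the summary is built offline. Without either assumption, a single deletion can have exponential cost.

Several questions remain. Our separation is for a promise problem, and Corollary \ref{cor:total} rules out a separation for total functions with deterministic algorithms. We do not know what happens for total functions with randomized algorithms. The separation also relies on the algorithm not knowing when the deleted item was inserted, so a general reduction may exist if deletions carry timestamps. Finally, it would be interesting to remove the $S^4$ term from Theorem \ref{thm:deficit}, and to find broad classes of sketches for which our reductions run in polynomial time.

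\end{document}
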